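\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\title{Sharp computational thresholds for causal effects under interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of evaluating causal effects in the Ising chain-graph model of network interference. Bhattacharya and Sen showed that, without covariate effects, the direct effect is hard to approximate simultaneously over a sufficiently long interval of treatment parameters. We prove NP-hardness at each fixed nonzero treatment parameter, with arbitrary covariate effects and on networks of bounded degree, above an explicit interaction strength. Their barrier therefore holds on every interval, however short. We also prove hardness of the indirect effect. We then give an algorithm based on a recursion which contracts after averaging over treatments and covariates. When interaction strength is measured by the spectral radius of the absolute interaction matrix, the two bounds match for almost all parameters if the covariate law is not centrally symmetric. Without covariate effects they match at $\cosh^2\tau$, where $\tau$ is the treatment parameter, whenever $\cosh^2\tau\le 3/2$. For nearly dense networks and symmetric covariates we find the exact threshold in spectral width for every $\tau\ne0$. Finally, we show that neither formula gives the spectral-width threshold over all matrices in general.
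\end{abstract}

\section{Introduction}
When units in a network influence one another, a causal effect may be identified and still be infeasible to compute. In the chain-graph model of \cite{TFS}, the effects are expectations under a Markov random field. This paper asks how strong the interactions can be before these expectations become intractable.

We use the setting of Bhattacharya and Sen \cite{BS}. There are $n$ units with treatments $t\in\{\pm1\}^n$ and i.i.d.\ covariates $X_i\sim\mathbb P_X$ supported on $[-1,1]^d$. For a symmetric matrix $A\in\R^{n\times n}$ and $h\in\R^n$, let
\begin{equation}\label{eq:model}
\mu_{A,h}(y)=\frac{1}{Z_A(h)}\exp\Big(\frac12y^\top Ay+h^\top y\Big),\qquad y\in\{\pm1\}^n.
\end{equation}
Given the covariates, the potential outcome vector $Y(t)$ has law \eqref{eq:model} with $h_i=\tau t_i+\theta^\top X_i$. This is what the outcome model of \cite{BS} gives under consistency, positivity and no unmeasured confounding. With $(T_1,\dots,T_n)$ uniform on $\{\pm1\}^n$ and independent of everything else, the direct and indirect effects are
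\[
\DE=\frac1n\sum_{i}\E\big[Y_i(1,T_{-i})-Y_i(-1,T_{-i})\big],\qquad
\IE=\frac1n\sum_{i}\E\big[Y_i(-1,T_{-i})-Y_i(-\one)\big].
\]
The parameters $(\tau,\theta,\mathbb P_X)$ are known and the input is $A$. We measure its size by
\[
w(A)=\lambda_{\max}(A)-\lambda_{\min}(A)\qquad\text{and}\qquad\rho(A)=\lambda_{\max}(|A|),
\]
where $|A|$ is the matrix of absolute values of the entries. We call $w(A)$ the spectral width.

The main hardness result of \cite{BS}, their Theorem 2.1, assumes $\theta=0$. For each $\varepsilon>0$ it provides $\bar\tau(\varepsilon)$ with the following property. If $\tau>\bar\tau(\varepsilon)$, no polynomial time algorithm approximates $\DE$ to a small constant error, uniformly over the parameter interval $[0,\tau]$, on all matrices with $w(A)<1+\varepsilon$. The theorem is conditional on a conjecture about spiked Wishart matrices, and its authors observe that \cite{GKK} allows one to use NP-hardness instead. The proof integrates $\DE$ over $[0,\tau]$ to recover a zero-field free energy. It thus needs a long interval, and it does not identify any parameter at which the problem is hard. An analyst, however, has a single fitted parameter. We therefore ask:
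\begin{center}
\emph{At a given $(\tau,\theta)$, for which interaction strengths can the effects be computed?}
\end{center}

\noindent\textbf{Our contributions:} The answer involves the one-dimensional quantity
\[
\chi=\sup_{x\in\R}\E\sech^2(\tau T_1+\theta^\top X_1+x).
\]
\begin{itemize}
\item[(i)] \textbf{Hardness at a fixed parameter:} For every $\tau\ne0$ and every $\theta$, the direct effect is hard above an explicit strength, even at bounded degree (Theorem~\ref{thm:hard}). In particular, one may take $\bar\tau(\varepsilon)=0$ in the barrier of \cite{BS}. When $\theta=0$, the indirect effect is hard at every $\tau\ne0$ and every width above $1$. Both statements are optimal in the width (Corollary~\ref{cor:BS}).
\item[(ii)] \textbf{A matching algorithm:} The direct effect can be approximated in polynomial time whenever $\rho(A)\le\gamma<1/\chi$, with no assumption on degrees or signs (Theorem~\ref{thm:alg}). For a large set of parameters, $1/\chi$ is the exact threshold (Corollary~\ref{cor:sharp}).
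\item[(iii)] \textbf{Nearly dense networks:} If $\theta^\top X_1$ is symmetric and the entries of $A$ are at most $n^{\delta-1}$ in magnitude, we find the exact threshold in $w$ for every $\tau\neq0$ (Theorem~\ref{thm:dense}).
\item[(iv)] \textbf{Limits of the spectral width:} In general, $\rho$ cannot be replaced by $w$ in (ii), and the condition on the entries cannot be dropped in (iii) (Theorem~\ref{thm:fail}).
\end{itemize}

\noindent\textbf{Prior work:} Algorithms for these effects were given at high temperature in \cite{BS24}, and for dense or Gaussian interactions in \cite{BS}. For arbitrary external fields, Glauber dynamics mixes rapidly when $w(A)<1$ \cite{EKZ}; see \cite{CCYZ} for width exactly $1$, and \cite{MR} for locality of the free energy below width $1$. At zero field, Kunisky \cite{Kun} gave average-case evidence of hardness above width $1$, and Galanis, Kalavasis and Kandiros \cite{GKK} proved NP-hardness. Our reduction borrows from \cite{GKK} the idea of weakly coupling two-phase mean-field gadgets along a \textsc{MaxCut} instance, which builds on \cite{SS}. Hardness of Gibbs averages in deterministic antiferromagnetic models was proved in \cite{GSV}. The difficulty here is that the field is random and is drawn after the network is chosen. The reduction can neither choose it nor observe it.

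Our algorithm uses Weitz's self-avoiding walk recursion \cite{Weitz}. Helmuth, Lee, Perkins, Ravichandran and Wu \cite{HLPRW} applied this recursion to the random-field Ising model, using percolation to handle sufficiently strong disorder. Dynamics under random or strong fields are studied in \cite{EEGP,Han,BER}. In place of percolation we integrate out one field at each step of the recursion, which gives the optimal constant. The threshold in (iii) is the critical point of the random-field Curie--Weiss model \cite{Aha}. The net arguments in our proofs are of the kind used for mean-field approximation in \cite{CD,BM}.

\medskip\noindent\textbf{Notation:} We write $\langle\cdot\rangle_{A,h}$ and $\Var_{A,h}$ for the mean and variance under \eqref{eq:model}. Below, $\E$ averages over the random fields. The Euclidean and operator norms are denoted by $\|\cdot\|$. Both $w$ and $\rho$ satisfy the triangle inequality, and $w\le2\rho$. The diagonal of $A$ does not affect \eqref{eq:model}. Our algorithms may draw samples from $\mathbb P_X$ and evaluate elementary functions.

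\medskip\noindent\textbf{Structure:} Section~\ref{sec:results} states the results, Section~\ref{sec:disc} describes what remains open, and Section~\ref{sec:proofs} contains the proofs.

\section{Our results}\label{sec:results}
Let $h_i=\tau T_i+\theta^\top X_i$ and $h_i^-=-\tau+\theta^\top X_i$. Averaging over $T_i$ gives, as in \cite[Lemma 2.1]{BS},
\begin{equation}\label{eq:effects}
\DE=\frac2n\sum_i\E\big[T_i\langle y_i\rangle_{A,h}\big],\qquad
\IE=\frac1n\sum_i\E\langle y_i\rangle_{A,h}-\frac1n\sum_i\E\langle y_i\rangle_{A,h^-}-\frac12\DE.
\end{equation}
Write $(T,X)$ for a copy of $(T_1,X_1)$, and set
\[
\psi(x)=\E\log\cosh(\tau T+\theta^\top X+x),
\]
so that $\chi=\sup_x\psi''(x)$. We also need
\[
\beta_*=\inf_{x\ne0}\frac{x^2}{\psi(x)+\psi(-x)-2\psi(0)},\qquad
\chi_0=\sup_{x}\E\sech^2(\theta^\top X+x).
\]
Taylor's theorem gives $1/\chi\le\beta_*\le1/\psi''(0)$, and conditioning on $T$ gives $\chi\le\chi_0$.

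When $\theta=0$, put $c=\cosh^2\tau$. Then $\chi_0=1$ and
\begin{equation}\label{eq:psi0}
\psi(x)=\frac12\log(c+\sinh^2x),\qquad\psi''(x)=\frac{c+(2c-1)\sinh^2x}{(c+\sinh^2x)^2}.
\end{equation}
Maximizing over $\sinh^2x\ge0$ yields
\begin{equation}\label{eq:chi0}
\frac1\chi=\begin{cases}\cosh^2\tau=1/\psi''(0),&c\le3/2,\\ 2\tanh^2(2\tau),&c>3/2.\end{cases}
\end{equation}

\subsection{Computational hardness at a fixed parameter}
\begin{definition}
Fix $(\tau,\theta,\mathbb P_X)$ and a class $\mathcal C$ of rational symmetric matrices. An $\eta$-approximation of an effect on $\mathcal C$ is a randomized polynomial time algorithm whose error is at most $\eta$ with probability at least $2/3$, for each $A\in\mathcal C$. The effect is \emph{tractable} on $\mathcal C$ if it has an $\eta$-approximation for every $\eta>0$. It is \emph{hard} on $\mathcal C$ if, for some $\eta>0$, it has none unless $\mathsf{NP}=\mathsf{RP}$.

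We say that it is \emph{hard at strength $\gamma$} if, for some constant $\Delta$, it is hard on the matrices with zero diagonal, at most $\Delta$ nonzero entries per row, and $\max\{w(A),\rho(A)\}\le\gamma$.
\end{definition}

As in \cite{BS}, the exponent in the running time may depend on $\eta$.

\begin{theorem}\label{thm:hard}
Fix $\tau\ne0$, $\theta\in\R^d$ and $\mathbb P_X$.
\begin{enumerate}
\item[(i)] $\DE$ is hard at every strength $\gamma>\beta_*$. If $\psi'(0)\ne0$, it is hard at every strength $\gamma>1/\chi$.
\item[(ii)] If $\E\tanh(\theta^\top X-\tau)\ne0$ and $\chi<\chi_0$, then $\IE$ is hard at every strength $\gamma>1/\chi_0$.
\end{enumerate}
\end{theorem}

A \emph{universal uniform estimator} with parameters $(\varepsilon,\tau,\eta)$, in the terminology of \cite{BS}, is a polynomial time algorithm with the following guarantee. Along every sequence of matrices of bounded norm and width less than $1+\varepsilon$, its error is less than $\eta$ on all of $[0,\tau]$ with probability $1-o(1)$.

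\begin{corollary}\label{cor:BS}
Let $\theta=0$.
\begin{enumerate}
\item[(i)] At every $\tau\ne0$, $\DE$ is hard at every strength $\gamma>\cosh^2\tau$, and $\IE$ is hard at every strength $\gamma>1$.
\item[(ii)] For all $\varepsilon>0$ and $\tau>0$ there is $\eta>0$ such that neither effect has a universal uniform estimator with parameters $(\varepsilon,\tau,\eta)$, unless $\mathsf{NP}=\mathsf{RP}$.
\end{enumerate}
\end{corollary}

\begin{remark}[Optimality]
If $w(A)\le\gamma<1$, Glauber dynamics has spectral gap at least $(1-\gamma)/n$ for every field \cite{EKZ}. Both effects are then tractable by Monte Carlo. They are $O(n)$-Lipschitz in $\tau$, so a grid of polynomial size also gives uniform estimators. Thus width $1$ is the exact threshold for $\IE$ in (i), and for both effects in (ii).
\end{remark}

\subsection{A matching algorithm}
For $J\in\R$ define
\begin{equation}\label{eq:Lambda}
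\Lambda_J(a)=\frac12\log\frac{\cosh(a+J)}{\cosh(a-J)}=\frac12\int_{-J}^{J}\tanh(a+v)\,dv.
\end{equation}
For $x\in\R^n$ and $i\ne j$, let $x^{ij}\in\R^n$ have $l$-th entry $x_l+A_{il}$ if $l<j$, $x_j$ if $l=j$, and $x_l-A_{il}$ if $l>j$. Given a field $h$, define for $i\in V\subseteq[n]$
\begin{equation}\label{eq:rec}
R_0(V,x,i)=x_i,\qquad
R_{\ell+1}(V,x,i)=x_i+\sum_{j\in V\setminus i}\Lambda_{A_{ij}}\big(h_j+R_\ell(V\setminus i,x^{ij},j)\big).
\end{equation}

\begin{algorithm}[ht]
\textbf{Input:} The matrix $A$ and a depth $\ell$.\qquad
\textbf{Output:} $\widehat\DE_\ell$ and $\widehat\IE_\ell$.
\begin{enumerate}
\item Draw i.i.d.\ pairs $(T_i,X_i)$, $i\le n$, and form $h$ and $h^-$.
\item Compute $m_i=\tanh(h_i+R_\ell([n],0,i))$ for each $i$. Compute $m_i^-$ in the same way from $h^-$.
\item Return $\widehat\DE_\ell=\frac2n\sum_iT_im_i$ and $\widehat\IE_\ell=\frac1n\sum_i(m_i-m_i^-)-\frac12\widehat\DE_\ell$.
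\end{enumerate}
\caption{Truncated recursion for the causal effects}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg} uses $O(n^{\ell+2})$ operations. For every symmetric $A$ and all $(\tau,\theta,\mathbb P_X)$,
\[
|\E\widehat\DE_\ell-\DE|\le2\big(\chi\rho(A)\big)^{\ell+1},\qquad
|\E\widehat\IE_\ell-\IE|\le3\big(\chi_0\rho(A)\big)^{\ell+1}.
\]
On $\{A:\rho(A)\le\gamma\}$, $\DE$ is therefore tractable if $\gamma<1/\chi$, and $\IE$ is tractable if $\gamma<1/\chi_0$.
\end{theorem}

If $\psi''(0)=\chi$ then $\beta_*=1/\chi$. Theorems~\ref{thm:hard} and \ref{thm:alg} thus combine to give the exact threshold.

\begin{corollary}\label{cor:sharp}
Let $\tau\ne0$, and suppose that $\psi'(0)\ne0$ or $\psi''(0)=\chi$. On $\{A:\rho(A)\le\gamma\}$, $\DE$ is tractable if $\gamma<1/\chi$ and hard if $\gamma>1/\chi$. In particular, if $\theta=0$ and $\cosh^2\tau\le3/2$, the threshold is $\cosh^2\tau$. Under the hypotheses of Theorem~\ref{thm:hard}(ii), the threshold for $\IE$ is $1/\chi_0$.
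\end{corollary}

\begin{remark}[Generic parameters]
If $X$ and $-X$ have different laws, then $\psi'(0)\ne0$ for Lebesgue almost every $(\tau,\theta)$. Indeed, $\psi'(0)=\E\tanh(\tau T+\theta^\top X)$ is real analytic in $(\tau,\theta)$. Suppose it vanished identically, and set $\tau=0$. All odd Taylor coefficients of $\tanh$ are nonzero, so all odd moments of $\theta^\top X$ would vanish for every $\theta$. This forces $X$ to be centrally symmetric.
\end{remark}

\begin{remark}[Adjacency matrices]
If $A$ has zero diagonal and entries of one sign, then $\rho(A)\le w(A)$. For such networks $\DE$ is tractable at every width below $1/\chi$, and $1/\chi>1$ whenever $\tau\ne0$.
\end{remark}

\subsection{Nearly dense networks}
The dense-graph algorithm of \cite{BS} assumes entries of order $1/n$. A small polynomial relaxation of this assumption produces a threshold, which we can locate for every $\tau\neq 0$. Let $\mathcal D(\delta,\gamma)$ consist of the $n\times n$ matrices, $n\ge1$, with $\max_{i,j}|A_{ij}|\le n^{\delta-1}$ and $w(A)\le\gamma$.

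\begin{theorem}\label{thm:dense}
Let $\tau\ne0$ and $0<\delta<1/2$. Suppose that $\theta^\top X$ has a symmetric law, as it does when $\theta=0$.
\begin{enumerate}
\item[(i)] If $\gamma<\beta_*$, then $\DE\to2\,\E[T\tanh(\tau T+\theta^\top X)]$ as $n\to\infty$, uniformly on $\mathcal D(\delta,\gamma)$. In particular, $\DE$ is tractable on this class.
\item[(ii)] If $\gamma>\beta_*$, then $\DE$ is hard on $\mathcal D(\delta,\gamma)$.
\end{enumerate}
\end{theorem}

\subsection{Limits of the spectral width}
These results suggest that the threshold in $w$, over all matrices, might be $\beta_*$ for symmetric fields and $1/\chi$ when $\psi'(0)\ne0$. Unless $\mathsf{NP}=\mathsf{RP}$, both guesses fail by unbounded factors.

\begin{theorem}\label{thm:fail}
\begin{enumerate}
\item[(i)] Let $\theta=0$. There is an absolute constant $C$ such that, for all large $\tau$, $\DE$ is hard at strength $C\tau/\sqrt{\log\tau}$. In contrast, $\beta_*\ge\tau/4$.
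\item[(ii)] Let $d=1$, let $X$ be uniform on $[0,1]$, and fix $\tau\ne0$. There is $C=C(\tau)$ such that, for all large $\theta$, $\DE$ is hard on $\{A:w(A)\le C\sqrt\theta\}$. In contrast, $1/\chi\ge\theta/2$.
\end{enumerate}
\end{theorem}

\section{Discussion and Future directions}\label{sec:disc}
Three questions are not settled here.
\begin{enumerate}
\item[(i)] Spectral width: We do not determine the threshold in $w$ for $\DE$ at a fixed parameter over all matrices. For $\theta=0$ it lies between $1$ and $\cosh^2\tau$. The upper bound may be the truth for small $\tau$. By Theorem~\ref{thm:fail}, a proof would have to use more about the field than the value of $\chi$.
\item[(ii)] Strong symmetric fields: Corollary~\ref{cor:sharp} leaves out the case where $\psi'(0)=0$ and $\psi''(0)<\chi$. For $\theta=0$ and large $\tau$, our bounds on the threshold in $\rho$ are $2\tanh^2(2\tau)$ and $C\tau/\sqrt{\log\tau}$.
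\item[(iii)] Running time: At tolerance $\eta$, our algorithm takes time $n^{O(\log(1/\eta))}$. We do not know whether time polynomial in $n$ and $1/\eta$ is possible throughout the region $\chi\rho(A)<1$.
\end{enumerate}

\section{Proofs}\label{sec:proofs}
We prove the four theorems in order. The proof of Theorem~\ref{thm:hard}(ii) uses Lemma~\ref{lem:decay}, whose proof is independent of the hardness results. We use twice the following consequence of Hoeffding's lemma. If each of $\xi_1,\dots,\xi_M$ is a sum of $p$ independent variables, each taking values in an interval of length $C$, then
\begin{equation}\label{eq:max}
\E\max_a\xi_a\le\max_a\E\xi_a+C\sqrt{p\log M}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hard}}
We treat both effects together. Let $(H,S)$ be a pair of bounded random variables with
\begin{equation}\label{eq:nondeg}
\E[S\tanh H]\ne0.
\end{equation}
In the next two lemmas, $(h_i,S_i)$ are i.i.d.\ copies of $(H,S)$, $\mathbf S=(S_i)_i$, and
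\[
\cM(A)=\frac1n\sum_i\E\big[S_i\langle y_i\rangle_{A,h}\big].
\]
A \emph{gadget} is a pair $(B,u)$, where $B$ is a symmetric $k\times k$ matrix with zero diagonal and $u\in\R^k$. Put
\[
\Psi(z,s)=\frac12\E\big[\log Z_B(h+s\mathbf S+zu)+\log Z_B(h+s\mathbf S-zu)\big].
\]
Subscripts on $\Psi$ denote partial derivatives. Call the gadget \emph{unstable} if $\Psi(z,0)-\Psi(0,0)>z^2/2$ for some $z$. A sufficient condition is
\[
\Psi_{zz}(0,0)=\E\Var_{B,h}(u^\top y)>1.
\]

\begin{lemma}\label{lem:gadget}
Let $(B,u)$ be unstable and let $\varepsilon>0$. Then $\cM$ is hard on a class of matrices with zero diagonal, bounded degree, and
\begin{equation}\label{eq:norms}
w(A)\le w(B)+\|u\|^2+\varepsilon,\qquad\rho(A)\le\rho(B)+\|u\|^2+\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
There is $\delta_0>0$ such that it is NP-hard to approximate the maximum cut of a $3$-regular graph on $m$ vertices within additive error $\delta_0m$ \cite{AK,BK}. We reduce from this problem.

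\smallskip\noindent\textbf{(i) A potential with two nondegenerate maxima.}
Instability is an open condition, so we may assume that $B$ and $u$ are rational. The function $\Psi$ is even in $z$ and convex in $s$. Its derivatives of orders one to three are averaged cumulants of bounded variables, and so are bounded. The functions $\Psi(\cdot,0)$ and $\Psi_s(\cdot,0)$ are real analytic, because the fields are bounded and $Z_B(h\pm zu)$ has positive real part when $|\mathrm{Im}\,z|\,\|u\|_1\le\pi/4$.

We may assume that $\Psi_s(\cdot,0)$ is not constant. If it is constant, append an isolated site whose entry in $u$ is a small rational $a\ne0$. This adds an even convex function to $\Psi(\cdot,0)$, so the gadget remains unstable, and it does not change $w(B)$ or $\rho(B)$. It adds to $\Psi_s(z,0)$ the function
\[
\tfrac12\E\big[S\tanh(H+az)+S\tanh(H-az)\big].
\]
This function is nonzero at $z=0$ by \eqref{eq:nondeg} and tends to $0$ as $z\to\infty$, so it is not constant. These modifications use an arbitrarily small part of the allowance $\varepsilon$.

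Let $g_b(z)=\Psi(z,0)-bz^2/2$. By instability, $0$ does not maximize $g_b$ when $b$ lies in some interval $(1,b_1)$. The function $b\mapsto\max_zg_b(z)$ is convex, and hence differentiable outside a countable set. Where it is differentiable, its derivative equals $-z^2/2$ for every maximizer $z$. The maximizers are then exactly two points $\pm\zeta_b$, with $\zeta_b>0$. Since $b=\Psi_z(\zeta_b,0)/\zeta_b$, the map $b\mapsto\zeta_b$ is injective.

Neither of the analytic functions $\Psi_{zs}(z,0)$ and $z\Psi_{zz}(z,0)-\Psi_z(z,0)$ vanishes identically. For the second, vanishing would make $\Psi_z(\cdot,0)$ linear, whereas it is bounded and not identically zero. Both functions thus have countably many zeros. We can therefore fix $b\in(1,b_1)$ such that $g=g_b$ has exactly two maximizers $\pm\zeta$, and
\[
g''(\zeta)<0,\qquad\Psi_{zs}(\zeta,0)\ne0.
\]
Since $\Psi$ is Lipschitz, $g$ decreases quadratically at infinity. Together with compactness and $g''(\zeta)<0$, this gives $c_0>0$ such that
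\begin{equation}\label{eq:growth}
g(z)\le g(\zeta)-c_0(|z|-\zeta)^2\qquad\text{for all }z\in\R.
\end{equation}
From now on, implicit constants depend only on $B$, $u$, $b$ and the law of $(H,S)$.

\smallskip\noindent\textbf{(ii) The instance.}
Let $G$ be a $3$-regular graph on $m$ vertices with adjacency matrix $W$, and set
\[
q=\frac1m\min_{\sigma\in\{\pm1\}^m}\sigma^\top W\sigma=3-\frac4m\,\mathrm{maxcut}(G).
\]
Let $\kappa>0$ be a small constant. Choose rationals $\alpha$ and $\alpha'$ within $\kappa^2$ of $1/b$ and $\kappa/b^2$ respectively, and put $K=\alpha I-\alpha'W$. For small $\kappa$, the matrix $K$ is positive definite, the row sums of $|K|$ are at most $1$, and
\begin{equation}\label{eq:Kinv}
\|K^{-1}-bI-\kappa W\|=O(\kappa^2).
\end{equation}
Let $N$ be even, and let $e\in\{\pm1\}^N$ have sum zero. On $n=mNk$ sites define
\begin{equation}\label{eq:instance}
A=I_m\otimes I_N\otimes B+K\otimes\frac{ee^\top}{N}\otimes uu^\top.
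\end{equation}
The second summand is positive semidefinite and its value of $\rho$ is at most $\|u\|^2$. Hence its width is also at most $\|u\|^2$. The diagonal entries of $A$ are $O(1/N)$. For large $N$ we may delete them and retain \eqref{eq:norms}; this does not change $\cM(A)$. Each row has at most $4Nk$ nonzero entries.

\smallskip\noindent\textbf{(iii) The free energy.}
For $A$ as in \eqref{eq:instance}, set
\[
F(s)=\frac{\E\log Z_A(h+s\mathbf S)}{mN},\qquad
U(s)=\frac1m\max_{z\in\R^m}\Big\{\sum_{v}\Psi(z_v,s)-\frac12z^\top K^{-1}z\Big\}.
\]
Then $F$ is convex and $F'(0)=k\cM(A)$. We claim that, uniformly in $G$ and $|s|\le1$,
\begin{equation}\label{eq:FU}
|F(s)-U(s)|=O\big(\sqrt{(\log N)/N}\big).
\end{equation}
Split $y$ into blocks $y_{v,j}\in\{\pm1\}^k$, for $v\le m$ and $j\le N$, and let $\xi_v=N^{-1}\sum_je_ju^\top y_{v,j}$. The second summand of \eqref{eq:instance} contributes $\frac N2\xi^\top K\xi$ to the exponent in \eqref{eq:model}. For every $z\in\R^m$,
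\begin{equation}\label{eq:square}
\tfrac12\xi^\top K\xi=z^\top\xi-\tfrac12z^\top K^{-1}z+\tfrac12(z-K\xi)^\top K^{-1}(z-K\xi).
\end{equation}
Dropping the last term and summing over $y$ gives $\log Z_A(h+s\mathbf S)\ge Q(z)$, where
\[
Q(z)=\sum_{v,j}\log Z_B(h_{v,j}+s\mathbf S_{v,j}+e_jz_vu)-\frac N2z^\top K^{-1}z.
\]
Since $e$ has sum zero, $\max_z\E Q(z)=mNU(s)$. Thus $F\ge U$.

For the other direction, note that $\|K\xi\|_\infty\le\|u\|_1$. Take a grid $\mathcal G$ of mesh $N^{-1/2}$ in the cube $[-\|u\|_1,\|u\|_1]^m$, so that $\log|\mathcal G|=O(m\log N)$. Applying \eqref{eq:square} at the grid point nearest to $K\xi$ gives
\[
\log Z_A(h+s\mathbf S)\le\max_{z\in\mathcal G}Q(z)+O(m\log N).
\]
Up to a constant, each $Q(z)$ is a sum of $mN$ independent terms of bounded range. Now \eqref{eq:max} proves \eqref{eq:FU}.

\smallskip\noindent\textbf{(iv) The maximizers.}
Let $|s|\le\kappa^2$ and let $z$ attain the maximum in $U(s)$. Then
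\begin{equation}\label{eq:stat}
K^{-1}z=\big(\Psi_z(z_v,s)\big)_{v\le m},
\end{equation}
so $\|z\|_\infty=O(1)$. Write $z_v=\sigma_v(\zeta+r_v)$, with $\sigma_v\in\{\pm1\}$ and $r_v=|z_v|-\zeta$. By \eqref{eq:Kinv}, at points with bounded coordinates the objective equals
\[
\sum_vg(z_v)-\frac\kappa2z^\top Wz+O(\kappa^2m).
\]
Compare $z$ with $\zeta\sigma^*$, where $\sigma^*$ is a maximum cut. Using \eqref{eq:growth} and $z^\top Wz=\zeta^2\sigma^\top W\sigma+O(\sqrt m\|r\|)$, we obtain
\[
c_0\|r\|^2+\frac{\kappa\zeta^2}{2}\big(\sigma^\top W\sigma-mq\big)\le O\big(\kappa\sqrt m\,\|r\|+\kappa^2m\big).
\]
Both terms on the left are nonnegative. It follows that
\[
\|r\|^2=O(\kappa^2m),\qquad\sigma^\top W\sigma=mq+O(\kappa m).
\]
The inner product of \eqref{eq:stat} with $\sigma$ gives $\sum_vg'(\zeta+r_v)=\kappa\,\sigma^\top Wz+O(\kappa^2m)$. Expanding $g'$ at $\zeta$, we get
\[
g''(\zeta)\sum_vr_v=\kappa\zeta mq+O(\kappa^2m).
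\]
Finally, expand the even function $\Psi_s(\cdot,0)$ at $\zeta$. This yields
\begin{equation}\label{eq:read}
\frac1m\sum_v\Psi_s(z_v,s)=a_0+a_1\kappa q+O(\kappa^2),
\end{equation}
where $a_0=\Psi_s(\zeta,0)$ and $a_1=\zeta\Psi_{zs}(\zeta,0)/g''(\zeta)\ne0$.

\smallskip\noindent\textbf{(v) Recovering the cut.}
By \eqref{eq:FU}, there is a constant $N_0$ such that $|F-U|\le\kappa^4$ on $[-1,1]$ for all even $N\ge N_0$. Let $s=\pm\kappa^2$, and let $z$ be a maximizer for $U(s)$. Using this $z$ as a test point for $U(0)$, and the convexity of $F$ and $\Psi(z_v,\cdot)$, we have
\[
sF'(0)\le F(s)-F(0)\le U(s)-U(0)+2\kappa^4\le\frac sm\sum_v\Psi_s(z_v,s)+2\kappa^4.
\]
Apply \eqref{eq:read} with both signs of $s$. We conclude that
\begin{equation}\label{eq:final}
k\cM(A)=a_0+a_1\kappa q+O(\kappa^2)\qquad\text{for all even }N\ge N_0.
\end{equation}
An estimate of $\cM(A)$ with error $\eta=\kappa^2$ thus determines $q$ with error $O(\kappa)$. The constants $a_0$ and $a_1$ do not depend on $G$, so fixed rational approximations of them can be built into the reduction. Choose $\kappa$ small in terms of $\delta_0$, and then choose $N$ to be a large constant. An $\eta$-approximation of $\cM$ now implies $\mathsf{NP}\subseteq\mathsf{BPP}$, which is equivalent to $\mathsf{NP}=\mathsf{RP}$.
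\end{proof}

The next lemma shows that a biased field can be shifted at negligible cost in $w$ and $\rho$.

\begin{lemma}\label{lem:shift}
Suppose that $\E\tanh H\ne0$, and that $\E\Var_{B,h+x\one}(u^\top y)>1$ for some $x\in\R$. Then the conclusion of Lemma~\ref{lem:gadget} holds for $(B,u)$.
\end{lemma}

\begin{proof}
Attach $L$ new leaves to each site of $B$ by edges of weight $J$, and extend $u$ by zeros. The new edges form disjoint stars. They increase $\rho$ by at most $|J|\sqrt L$ and $w$ by at most $2|J|\sqrt L$. After summing out the leaves, the original spins have interaction $B$ and fields
\begin{equation}\label{eq:leaves}
h_i+\sum_{l=1}^L\Lambda_J(h_{i,l}),
\end{equation}
where $h_{i,l}$ is the field at the $l$-th leaf of $i$. Take $J=x/(L\,\E\tanh H)$. By \eqref{eq:Lambda}, $\Lambda_J(a)=J\tanh a+O(J^2)$ uniformly in $a$. The sum in \eqref{eq:leaves} therefore tends to $x$ in probability as $L\to\infty$. By bounded convergence, the enlarged gadget is unstable for large $L$. Since $|J|\sqrt L\to0$, Lemma~\ref{lem:gadget} gives the result.
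\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) Take $(H,S)=(\tau T+\theta^\top X,T)$, so that $\DE=2\cM$. Condition \eqref{eq:nondeg} holds because $\tau\ne0$ and $\tanh$ is strictly increasing. Use the one-site gadget $B=0$, $u=\sqrt\beta$.

If $\beta_*<\beta<\gamma$, there is $x$ with $\psi(x)+\psi(-x)-2\psi(0)>x^2/\beta$. This is instability at $z=x/\sqrt\beta$, so Lemma~\ref{lem:gadget} applies. If $\psi'(0)=\E\tanh H\ne0$ and $1/\chi<\beta<\gamma$, choose $x$ with $\beta\psi''(x)>1$ and apply Lemma~\ref{lem:shift}.

(ii) We may assume that $1/\chi_0<\gamma<1/\chi$. Take $(H,S)=(\theta^\top X-\tau,1)$. Lemma~\ref{lem:shift}, applied to the one-site gadget with $1/\chi_0<\beta<\gamma$, shows that $\frac1n\sum_i\E\langle y_i\rangle_{A,h^-}$ is hard at strength $\gamma$. Since $\chi\gamma<1$, Lemma~\ref{lem:decay} approximates the other two terms of $\IE$ in \eqref{eq:effects} to any fixed accuracy in polynomial time. Hence $\IE$ is hard.

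This last step needs no sampler for $\mathbb P_X$. On the hard instances, each output $m_i$ of the truncated recursion is a uniformly Lipschitz function of a bounded number of fields. The law of $(T_1,h_1)$ may thus be replaced by a fixed, finitely supported, dyadic approximation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
For $\theta=0$ and $\tau\ne0$ we have $\beta_*\le\cosh^2\tau$, $\chi<1=\chi_0$ and $\tanh(-\tau)\ne0$. This proves (i). For (ii), fix a rational $\tau'\in(0,\tau]$ and $\gamma$ with $\cosh^2\tau'<\gamma<1+\varepsilon$. Evaluated at $\tau'$, a universal uniform estimator succeeds with probability at least $2/3$ on every sufficiently large matrix with $\max\{w,\rho\}\le\gamma$. Otherwise the exceptional matrices would form a sequence violating its guarantee. Now apply (i) at $\tau'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}
\begin{lemma}\label{lem:decay}
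Let $h_1,\dots,h_n$ be independent, and suppose that $\E\sech^2(h_i+a)\le\bar\chi$ for all $i$ and all $a\in\R$. Then
\[
\frac1n\sum_i\E\big|\langle y_i\rangle_{A,h}-\tanh\big(h_i+R_\ell([n],0,i)\big)\big|\le\big(\bar\chi\rho(A)\big)^{\ell+1}.
\]
\end{lemma}

\begin{proof}
Write $Z_V$ for the partition function of the model restricted to $V$, and $A_i$ for the $i$-th row of $A$. For deterministic $x\in\R^n$ and $i\in V$, let
\[
R(V,x,i)=x_i+\frac12\log\frac{Z_{V\setminus i}(h+x+A_i)}{Z_{V\setminus i}(h+x-A_i)}.
\]
In the model on $V$ with field $h+x$, the mean of $y_i$ is $\tanh(h_i+R(V,x,i))$.

Pass from $x-A_i$ to $x+A_i$ by changing the coordinates in $V\setminus i$ one at a time, in increasing order. At coordinate $j$, the shift changes from $x^{ij}-A_{ij}\mathbf e_j$ to $x^{ij}+A_{ij}\mathbf e_j$, where $\mathbf e_j$ is a coordinate vector. The partition function is multiplied by $\cosh(a+A_{ij})/\cosh(a-A_{ij})$, with $a=h_j+R(V\setminus i,x^{ij},j)$. This gives Weitz's recursion
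\begin{equation}\label{eq:exact}
R(V,x,i)=x_i+\sum_{j\in V\setminus i}\Lambda_{A_{ij}}\big(h_j+R(V\setminus i,x^{ij},j)\big).
\end{equation}

For deterministic $a$ and $a'$, the hypothesis and \eqref{eq:Lambda} give
\begin{equation}\label{eq:contract}
\begin{aligned}
\E|\tanh(h_j+a)-\tanh(h_j+a')|&\le\bar\chi\,|a-a'|,\\
\E|\Lambda_J(h_j+a)-\Lambda_J(h_j+a')|&\le\bar\chi\,|J|\,|a-a'|.
\end{aligned}
\end{equation}
The key point is that $R(V,x,j)$ and $R_\ell(V,x,j)$ depend only on the fields in $V\setminus j$. This is clear for $R$, and follows by induction for $R_\ell$. Both are therefore independent of $h_j$, and \eqref{eq:contract} applies to them conditionally on the other fields.

Let $\epsilon_\ell(i)=\sup_{V\ni i,\,x}\E|R(V,x,i)-R_\ell(V,x,i)|$, where $x$ is deterministic. Since $|\Lambda_J|\le|J|$, we have $\epsilon_0\le|A|\one$ entrywise. Subtracting \eqref{eq:rec} from \eqref{eq:exact} gives $\epsilon_{\ell+1}\le\bar\chi|A|\epsilon_\ell$. By the first line of \eqref{eq:contract}, the quantity in the lemma is at most
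\[
\frac{\bar\chi}{n}\one^\top\epsilon_\ell\le\frac{\bar\chi^{\ell+1}}n\one^\top|A|^{\ell+1}\one\le\big(\bar\chi\rho(A)\big)^{\ell+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Lemma~\ref{lem:decay} to $h$ with $\bar\chi=\chi$, and to $h^-$ with $\bar\chi=\chi_0$. The error bounds follow from \eqref{eq:effects} and $\chi\le\chi_0$. Each of the $n$ recursion trees has $O(n^\ell)$ nodes, and each node costs $O(n)$ operations. Below the stated thresholds, depth $\ell=O(\log(1/\eta))$ makes the bias at most $\eta/2$. The outputs are bounded by $3$, so the average of $O(\eta^{-2})$ independent runs is an $\eta$-approximation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}
\begin{proof}
(i) Fix $\gamma'\in(\gamma,\beta_*)$. Let $\psi_s$ and $h^s$ denote $\psi$ and $h$ with $\tau+s$ in place of $\tau$. The function $\psi_s$ is even, and $|\psi_s''-\psi''|\le|s|$. By the definition of $\beta_*$, for $|s|\le1/\gamma'-1/\beta_*$ we have
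\begin{equation}\label{eq:subg}
\psi_s(x)-\psi_s(0)\le\frac{x^2}{2\gamma'}\qquad\text{for all }x.
\end{equation}
Take any sequence of matrices in $\mathcal D(\delta,\gamma)$ with $n\to\infty$, and put $F_n(s)=n^{-1}\E\log Z_A(h^s)$. We show that $F_n(s)\to\log2+\psi_s(0)$ for these $s$. The functions $F_n$ are convex and $\DE=2F_n'(0)$, so this proves (i).

Jensen's inequality under $\mu_{0,h^s}$, together with $\E\tanh h_i^s=0$, gives
\[
F_n(s)\ge\log2+\psi_s(0)+\frac{\Tr A}{2n}=\log2+\psi_s(0)+o(1).
\]
For the upper bound, fix $\varepsilon>0$ and let $P$ project onto the eigenvectors of $A$ with eigenvalues above $\varepsilon$. Its rank is at most $\Tr(A^2)/\varepsilon^2\le n^{2\delta}/\varepsilon^2=o(n)$. Also $\lambda_{\max}(A)\le\gamma+\Tr(A)/n\le\gamma'$ for large $n$. Hence $A\preceq\gamma'P+\varepsilon I$.

The ball of radius $\gamma'\sqrt n$ in the range of $P$ has an $\varepsilon\sqrt n$-net $\mathcal G$ of size $e^{o(n)}$. Choosing the point of $\mathcal G$ nearest to $\gamma'Py$ shows that
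\[
\frac{\gamma'}2\|Py\|^2\le\max_{z\in\mathcal G}\Big\{z^\top y-\frac{\|z\|^2}{2\gamma'}\Big\}+\frac{\varepsilon^2n}{2\gamma'}.
\]
Summing over $y$, we obtain
\[
\log Z_A(h^s)\le\max_{z\in\mathcal G}\sum_i\Big\{\log2\cosh(h_i^s+z_i)-\frac{z_i^2}{2\gamma'}\Big\}+O(\varepsilon n)+o(n).
\]
By \eqref{eq:max} and \eqref{eq:subg}, $F_n(s)\le\log2+\psi_s(0)+O(\varepsilon)+o(1)$. Let $\varepsilon\to0$.

(ii) Use \eqref{eq:instance} with the unstable gadget $B=0$, $u=\sqrt\beta$, where $\beta_*<\beta<\gamma$. The identity \eqref{eq:final} holds for all even $N\ge N_0$, so for large $m$ we may take $N=2m^{\lceil2/\delta\rceil}$. The reduction remains polynomial, and $m\le n^{\delta/2}$. The entries of $A$ are $O(1/N)=O(m/n)=O(n^{\delta/2-1})$. Thus $A\in\mathcal D(\delta,\gamma)$ for large $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}
In both parts, $(H,S)=(\tau T+\theta^\top X,T)$.

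\begin{proof}[Proof of (i)]
Let $L=\lfloor\frac12\log_2\tau\rfloor\ge4$. At $J=2\tau/L$, \eqref{eq:Lambda} gives $\Lambda_J(\tau)\ge J\tanh(\tau/2)\ge\tau/L$. By continuity, there is $J\in(0,2\tau/L]$ with $\Lambda_J(\tau)=\tau/L$. Let $B$ be a star with $L$ edges of weight $J$.

With probability $2^{-L}$, every leaf receives the treatment opposite to that of the center. On this event the effective field \eqref{eq:leaves} at the center is zero, so the central spin has variance $1$. The gadget is therefore unstable if $u$ is supported on the center and $\|u\|^2=2^{L+1}\le2\sqrt\tau$. Since $\rho(B)\le w(B)=2J\sqrt L\le4\tau/\sqrt L$, Lemma~\ref{lem:gadget} gives hardness at strength $C\tau/\sqrt{\log\tau}$.

It remains to bound $\beta_*$. For $|x|\le\tau/2$ we have $\psi''(x)\le\sech^2(\tau/2)$, so the ratio defining $\beta_*$ is at least $\cosh^2(\tau/2)\ge\tau/4$. For $|x|\ge\tau/2$ it is at least $|x|/2\ge\tau/4$, because $\psi$ is $1$-Lipschitz.
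\end{proof}

\begin{proof}[Proof of (ii)]
The density of $H$ is at most $1/\theta$ and $\int\sech^2=2$, so $\chi\le2/\theta$. Moreover $\E\tanh H>0$, since $\tanh(a+\tau)+\tanh(a-\tau)>0$ for $a>0$. We will apply Lemma~\ref{lem:shift}. The gadget combines a mean-field attraction with a sparse repulsion. The repulsion cancels the large eigenvalue of the attraction, but it costs nothing when the plus spins form an independent set.

Let $D\ge4$ be an even integer in $[\theta,2\theta]$, and let $J=36+16|\tau|$. For every large $k$ there is a $D$-regular graph on $k$ vertices whose adjacency matrix $\Gamma$ has norm at most $3\sqrt D$ on $\one^\perp$ \cite{Fri}. Put
\[
B=\frac{JD}{k}(\one\one^\top-I)-J\Gamma,\qquad\text{so that}\qquad w(B)\le6J\sqrt D.
\]
Let $f_k(x)=k^{-1}\log Z_B(h+x\one)$ and $\bar f_k=\E f_k$. It suffices to find $k$ and $x$ with $\bar f_k''(x)>1$. Lemma~\ref{lem:shift}, with $u=\one/\sqrt k$, then gives hardness at width $6J\sqrt D+2=O(\sqrt\theta)$.

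\smallskip\noindent\textbf{A forbidden range of magnetizations.}
Identify $y$ with $U=\{i:y_i=1\}$, and let $e(U)$ be the number of edges inside $U$. The matrix $B+\frac{JD}kI$ annihilates $\one$. Hence the weight of $U$ under $\mu_{B,h+x\one}$, relative to that of the empty set, is
\[
\omega(U)=\exp\Big(\frac{2JD}k|U|^2-4Je(U)+2\sum_{i\in U}(h_i+x)\Big).
\]
Let $\mathcal I=[k/(16D),k/(8D)]$ and $a=J/4+2(x+\theta)+5+2|\tau|$. We have $\E e^{2(H-\theta)}\le e^{2|\tau|}/(2\theta)\le e^{2|\tau|}/D$. For integers $j\in\mathcal I$, it follows that
\[
\E\sum_{|U|=j}e^{2\sum_{i\in U}(h_i-\theta)}\le(16eD)^j\Big(\frac{e^{2|\tau|}}D\Big)^j\le e^{(4+2|\tau|)j}.
\]
By Markov's inequality and a union bound, with probability tending to one as $k\to\infty$,
\begin{equation}\label{eq:mid}
\sum_{|U|=j}\omega(U)\le e^{aj}\qquad\text{for all }j\in\mathcal I\text{ and all }x.
\end{equation}

Let $U_0$ be the set of vertices $i$ such that $X_i\ge1-1/D$ and no neighbor of $i$ has this property. Then $\E|U_0|=\frac kD(1-\frac1D)^D\ge0.3k/D$ and $\Var|U_0|=O_D(k)$. So $|U_0|\ge k/(4D)$ with probability tending to one. We have $e(U_0)=0$, and $h_i\ge\theta-1-|\tau|$ on $U_0$. On this event, for all $x$,
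\[
\log\omega(U_0)\ge|U_0|\big(J/2+2(x+\theta)-2-2|\tau|\big)=|U_0|(a+2).
\]
Compare \eqref{eq:mid} with $\omega(\emptyset)=1$ if $a\le-1$, and with $\omega(U_0)$ if $a>-1$. In both cases the Gibbs probability of $|U|=j$ is at most $e^{-j}$. Therefore
\begin{equation}\label{eq:gap}
\sup_x\mu_{B,h+x\one}(|U|\in\mathcal I)\to0\qquad\text{in probability}.
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
Suppose that $\bar f_k''\le1$ everywhere, for all large $k$. Set $r=1/(16D)$ and $\bar y=k^{-1}\sum_iy_i$. Since $\bar f_k'$ increases continuously from $-1$ to $1$, there is $x_k$ with $\bar f_k'(x_k)=-1+3r$. The event $|U|\in\mathcal I$ is exactly $|\bar y-\bar f_k'(x_k)|\le r$. The Efron--Stein inequality gives $\Var f_k(x)=O(1/k)$ uniformly in $x$. Hence, for either sign, Chernoff's bound gives
\begin{align*}
\mu_{B,h+x_k\one}\big(\pm(\bar y-\bar f_k'(x_k))\ge r\big)
&\le\exp\Big(k\big[f_k(x_k\pm r)-f_k(x_k)\mp r\bar f_k'(x_k)-r^2\big]\Big)\\
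&\le\exp\Big(k\big[-r^2/2+o_{\mathbb P}(1)\big]\Big).
\end{align*}
So the Gibbs probability of $|U|\in\mathcal I$ at $x_k$ tends to one, contradicting \eqref{eq:gap}.
\end{proof}

\end{document}
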